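\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\A{\mathcal A}
\def\cO{\mathcal O}
\def\G{\Gamma}
\def\s{\sigma}
\def\z{\zeta}
\def\p{\partial}
\def\ft{\mathfrak t}
\def\fb{\mathfrak b}
\def\bQ{\mathbf Q}
\def\be{\mathbf e}
\def\oP{\overline{\Pi}}
\def\oC{\overline{C}}
\def\lp{\langle}
\def\rp{\rangle}
\def\bs{\backslash}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Zeta values, invariant polyhedra and toric geometry]{Zeta values, invariant polyhedra in symmetric cones and toric geometry}
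\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Pommersheim wrote the values at nonpositive integers of a partial zeta function of a real quadratic field as a sum of local Todd terms over a cycle of cones. We prove such a formula for every symmetric cone over $\BQ$, of any dimension and any $\BQ$-rank, and more generally for invariant polyhedra in these cones. The result is a Riemann--Roch theorem for polyhedra with infinitely many faces. It shows that the zeta values are polynomials in the wall numbers of a fan, that they are constant terms of Ehrhart polynomials, and that they remain explicitly computable when classes are weighted by polynomials in their representation numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns Dirichlet series that count the lattice points of a polyhedron modulo an arithmetic group. We compute their values at nonpositive integers from the Todd class of the toric variety of the polyhedron. This variety is usually not of finite type, and its divisors need not be compact, but the answer is a finite sum of local terms.

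\subsection{Zeta functions}

A narrow ideal class of a real quadratic field determines a periodic sequence of lattice vectors with $A_{i-1}+A_{i+1}=b_iA_i$. The main theorem of Garoufalidis and Pommersheim \cite[Theorem 1]{GP} gives the value of its zeta function at $-n$ as a sum over one period, with one term for each cone $\lp A_{i-1},A_i\rp$ and one for each ray. We recall it in Section \ref{sub.quadratic}; see also \cite{JL}.

Formulas of this kind are known in two further cases. For totally real fields, whose zeta values were computed in another way by Shintani \cite{Sh}, Satake conjectured an expression in terms of intersection numbers of toric divisors. After partial results of Hirzebruch, Atiyah--Donnelly--Singer, M\"uller and Ogata, it was proved by Sczech and Gunnells--Sturm; see \cite{GS}. For Tsuchihashi cusps and $s=0$, Ishida \cite{Is} proved the corresponding conjecture of Satake and Ogata \cite{SO}. In both cases the group acts cocompactly on the set of rays of the cone.

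For other symmetric cones, Satake \cite{Sa} and Kurihara \cite{Ku} developed Shintani's method, the latter proving rationality for anisotropic forms of signature $(1,d-1)$. Ibukiyama and Saito \cite{IS} evaluated the zeta functions of the standard lattices of symmetric matrices. Those values enter the dimension formula for Siegel cusp forms \cite{Wa}. We know of no general Todd formula in the literature without cocompactness.

Let $J$ be a Jordan algebra over $\BQ$ such that $V=J\otimes\BR$ is formally real, of dimension $d$ and rank $r$. Write $\be$ for the unit, $Q$ for the determinant, which is a form of degree $r$, and $\lp x,u\rp=\operatorname{tr}(xu)$. The elements with positive eigenvalues form the {\em symmetric cone} $C$. The examples include totally real fields, quadratic spaces of signature $(1,d-1)$, symmetric, Hermitian and quaternionic matrices over totally real fields, and the exceptional algebra. For a polynomial $p$, define $p(\p)$ by $p(\p)e^{\lp x,u\rp}=p(u)e^{\lp x,u\rp}$. The Cayley identity \cite[Proposition VII.1.4]{FK} states that
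\begin{equation}\label{eq.cayley}
Q(\p)Q^s=\fb(s)Q^{s-1},\qquad
\fb(s)=\prod_i\prod_{j=0}^{r_i-1}\Big(s+\frac{j\nu_i}{2}\Big),
\end{equation}
where the $i$th simple factor of $V$ has rank $r_i$ and dimension $r_i+\nu_i\binom{r_i}{2}$.

Fix a lattice $M\subset J$, its dual lattice $N$, and $a\in J$. Let $G$ be the group of linear automorphisms of $C$. Let $\G$ be a subgroup of finite index of $\{g\in G: gM=M\}$ that preserves $a+M$. On dual vectors, which we denote by $u$, $z$ and $\rho$, it acts by the inverse transpose. Both actions preserve $C$ and $Q$. Subscripts on $\G$ denote stabilizers, and Lebesgue measure gives $M$ covolume $1$.

\begin{definition}
A {\em $\G$-polyhedron} is a set $\Pi=\{x\in C:\lp x,u\rp>1\text{ for all }u\in S\}$, where $S$ is a finite, possibly empty, union of $\G$-orbits of nonzero vectors of $\oC\cap J$. Its zeta function is
$$
\z_\Pi(s)=\sum_{m\in\G\bs(\Pi\cap(a+M))}\frac{1}{|\G_m|\,Q(m)^s}.
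$$
\end{definition}

For $\Pi=C$ this is the usual zeta function of the cone. Another example is the series that counts classes of positive definite integral quadratic forms whose minimum exceeds a given number.

Let $C_+$ be the convex hull of $\oC\cap J$. A {\em $\G$-fan} is a $\G$-invariant rational fan $\Sigma$ in $N_\BR$, with support $C_+$ and finitely many orbits of cones, in which every cone is a face of a $d$-dimensional one. The letter $\s$ always denotes a $d$-dimensional cone. A ray is identified with its primitive vector $\rho\in N$, and $\rho\in\tau$ means that $\rho$ is a ray of $\tau$. A cone is {\em interior} if it meets $C$.

A {\em support function} is an invariant family $h=(h_\rho)$ of nonnegative rational numbers such that, for every $\s$, some $x_\s\in J$ satisfies
$$
\lp x_\s,\rho\rp=h_\rho\quad(\rho\in\s),\qquad \lp x_\s,\rho\rp\ge h_\rho\quad(\rho\notin\s).
$$
It defines the $\G$-polyhedron $\Pi(h)=\{x\in C:\lp x,\rho\rp>h_\rho\text{ for all }\rho\}$. In particular $\Pi(0)=C$. We call $h$ a {\em polarization} if all $h_\rho$ are positive and the displayed inequalities are strict. We call $\Sigma$ {\em projective} if it has a polarization.

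We use two standard facts of reduction theory. Projective $\G$-fans exist, and equivariant star subdivisions refine any of them to a nonsingular projective $\G$-fan; see \cite[II.5, IV.2]{AMRT}, \cite{Lo} and \cite[Chapter 9]{Pi}. From now on $\Sigma$ is nonsingular and projective.

Let $(m_{\s,\rho})_{\rho\in\s}$ be the basis of $M$ dual to the rays of $\s$, and put $z_{\s,\rho}=\lp m_{\s,\rho},z\rp$. Take one variable $D_\rho$ for each ray. Let $\A$ be the ring of possibly infinite complex linear combinations of monomials $D^k=\prod D_\rho^{k_\rho}$, in which a monomial is zero unless its support spans a cone of $\Sigma$. If the support spans an interior cone $\tau$, we call $D^k$ {\em interior} and set
\begin{equation}\label{eq.int}
\int_\Sigma D^k=\sum_{\s\supseteq\tau}\ \prod_{\rho\in\s}z_{\s,\rho}^{\,k_\rho-1}.
\end{equation}
This is a homogeneous polynomial in $z$ of degree $|k|-d$ (Lemma \ref{lem.int}). For an invariant element $f=\sum f_kD^k$ containing only interior monomials, we define
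$$
\Tr_j(f)=\sum_{\substack{k\bmod\G\\ |k|=d+rj}}\frac{f_k}{|\G_k|}\;Q(\p)^j\int_\Sigma D^k .
$$
This is a finite sum of numbers. The element $\bQ=Q(\sum_\rho D_\rho\,\rho)$ of $\A$ and all its multiples contain only interior monomials, because $Q$ vanishes on the boundary of $C$.

\begin{theorem}\label{thm.main}
Let $h$ be a support function, and let $\alpha_\rho$ be the least element of $\lp a,\rho\rp+\BZ$ that exceeds $h_\rho$. Then $\fb(1-s)\z_{\Pi(h)}(s)$ extends to an entire function, and for every $n\ge0$,
\begin{equation}\label{eq.main}
\z_{\Pi(h)}(-n)=\frac{(-1)^d}{\fb(n+1)}\,\Tr_{n+1}(\bQ\,\ft),
\qquad
\ft=\prod_\rho\frac{D_\rho\,e^{\alpha_\rho D_\rho}}{e^{D_\rho}-1}.
\end{equation}
Every $\G$-polyhedron has the same zeta function as $\Pi(h)$ for suitable $\Sigma$ and $h$.
\end{theorem}

The coefficient of $D^k$ in $\ft$ is $\prod B_{k_\rho}(\alpha_\rho)/k_\rho!$, where $B_j$ is the Bernoulli polynomial. Thus every term of \eqref{eq.main} is rational.

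The integers $b_i$ have the following analogue. An interior cone $\tau$ of dimension $d-1$ lies in two cones of dimension $d$, whose remaining rays satisfy $\rho'+\rho''=\sum_{\rho\in\tau}b_{\tau,\rho}\,\rho$. Modulo $\G$ there are finitely many of these {\em wall numbers} $b_{\tau,\rho}$. By the {\em type} of $\Sigma$ we mean its abstract simplicial complex, with the action of $\G$ and the list of interior cones.

\begin{corollary}\label{cor.poly}
Fix a cone $\s_0$. The number $\fb(n+1)\z_{\Pi(h)}(-n)$ is a polynomial with rational coefficients in the wall numbers, the $\alpha_\rho$, and the coefficients of $Q$ in the two dual bases attached to $\s_0$. The polynomial depends only on $r$, $n$ and the type of $(\Sigma,\s_0)$.
\end{corollary}

\subsection{Toric geometry}

The $D_\rho$ are the equivariant divisor classes on the toric variety of $\Sigma$, and \eqref{eq.int} is the fixed point formula for an equivariant intersection number \cite{Br2}. For $a=0$ and $h=0$, the series $\ft$ is the Todd class $\prod D_\rho/(1-e^{-D_\rho})$.

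Khovanskii and Pukhlikov \cite{KP} count the lattice points of a polytope by applying a Todd operator to its volume, and \cite[Theorem 2]{GP} is a version of this for a plane cone. Here is the version for our polyhedra. We regard an invariant family $h$ as a list of variables $h_O$, one for each orbit $O$ of rays, and put $\p_O=\p/\p h_O$.

\begin{theorem}\label{thm.volume}
For a polarization $h$, let $I_h(s)=\int_{\G\bs\Pi(h)}Q(x)^{-s}dx$. Then $\fb(1-s)I_h(s)$ extends to an entire function, and $I_h(-n)=v_n(h)$, where
$$
v_n(h)=\frac{(-1)^d}{\fb(n+1)}\Tr_{n+1}\big(\bQ\,e^{\sum h_\rho D_\rho}\big)
$$
is a homogeneous polynomial of degree $d+rn$ with rational coefficients. If no cone has two rays in the same orbit, then for every support function $h$,
$$
\z_{\Pi(h)}(-n)=\Big(\prod_O\frac{\p_O}{e^{\p_O}-1}\,v_n\Big)(\alpha).
$$
\end{theorem}

The condition on the rays holds as soon as $\G$ acts trivially on $N/2N$.

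\subsection{Ehrhart polynomials and representation numbers}

If $a=0$ and $h$ is integral, then $\alpha_\rho=h_\rho+1$. By Theorem \ref{thm.main}, $\z_{\Pi(h)}(-n)$ is then a polynomial in $h$ of degree at most $d+rn$, although passing from one $h$ to another may remove infinitely many classes. Its part of degree $d+rn$ is $v_n$, and its constant term is $\z_C(-n)$.

For $0\ne u\in N\cap\oC$ and a rational number $\ell>0$, define the {\em representation number}
$$
r_{u,\ell}(m)=\#\{u'\in\G u:\lp m,u'\rp\le\ell\}.
$$

\begin{theorem}\label{thm.weights}
Let $f$ be a polynomial with rational coefficients in finitely many representation numbers. Then
$$
\sum_{m\in\G\bs(C\cap(a+M))}\frac{f(m)}{|\G_m|\,Q(m)^s}
$$
is a rational linear combination of zeta functions of $\G'$-polyhedra, for a subgroup $\G'$ of finite index in $\G$. Hence its product with $\fb(1-s)$ is entire, and its values at nonpositive integers are rational numbers computed by \eqref{eq.main}.
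\end{theorem}

For example, this applies to $\sum_L R(L)^j\,|\mathrm{Aut}\,L|^{-1}(\det L)^{-s}$ for every $j\geq0$. Here $L$ runs over the even positive definite lattices of a given rank, and $R(L)$ is the number of roots of $L$.

\subsection{Is the factor $\bQ$ needed?}

In the cocompact case it cancels.

\begin{corollary}\label{cor.compact}
If all rays of $\Sigma$ lie in $C$, then $\z_{\Pi(h)}(-n)=(-1)^d\Tr_n(\ft-1)$.
\end{corollary}

For real quadratic fields this yields the formula of \cite{GP}, with no error term to evaluate. In general $\ft$ contains monomials supported on noncompact strata, for which \eqref{eq.int} is an infinite sum. Discarding them gives a wrong answer, as Section \ref{sub.binary} shows. Multiplication by $\bQ$ removes these monomials, and \eqref{eq.cayley} accounts for its effect on the zeta function.

The proof borrows several ideas. The use of $Q(\p)$ to remove singular terms from the Poisson formula goes back to Selberg and Maass, and is basic in \cite{SS}. Treating one Fourier mode at a time, and grouping the cones around those whose span contains it, follows Sczech and Gunnells--Sturm \cite{GS}. Section \ref{sub.local} is an elementary form of exact stationary phase \cite{DH,BV} and of Brion's formula \cite{Br}. What we add is a way to localize all nonsingular modes at once, equivariantly and with estimates that are uniform in the cusps. We do not treat the zeta functions of the indefinite open orbits in $V$.

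\subsection{Plan of the proof}

Section \ref{sec.todd} describes the polyhedra $\Pi(h)$, proves the two corollaries from Theorem \ref{thm.main}, and computes the contribution of a bounded face to an exponential integral. Section \ref{sec.zeta} contains the estimates and the proofs of the three theorems. Section \ref{sec.examples} works out two examples.

\section{The Todd power series of an invariant fan}\label{sec.todd}

\subsection{General properties of invariant polyhedra}

We use the following facts from \cite[Chapters I--IV]{FK}. The cone $C$ is self-dual. The group $G$ acts on it properly and transitively, and $Q(gx)=Q(g\be)Q(x)$. For $y\in C$ with eigenvalues $y_i$, let $g_y$ be the quadratic representation of $y^{1/2}$. It is a self-adjoint element of $G$ with $g_y\be=y$, and its eigenvalues have the form $\sqrt{y_iy_j}$.

For $c>0$ put $C_c=c\be+C$. If $y\in C_c$, then $c<y_i\le c^{1-r}Q(y)$. Hence
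\begin{equation}\label{eq.size}
|y|\ll Q(y),\qquad c|u|\le|g_yu|\ll Q(y)|u|\qquad(y\in C_c).
\end{equation}

Until the end of Section \ref{sec.todd}, $h$ is a polarization, except in the proofs of the two corollaries. Put
$$
t_\rho(x)=\lp x,\rho\rp-h_\rho,\qquad \oP=\{x\in V:t_\rho(x)\ge0\text{ for all }\rho\}.
$$

\begin{lemma}\label{lem.red}
\begin{itemize}
\item[(a)] There is $c>0$ such that $\oP\subset\G C_c$.
\item[(b)] For all $c,R>0$, only finitely many $u\in N\cap\oC$ satisfy $\lp x,u\rp\le R$ at some point $x\in C_c$.
\item[(c)] If $\delta>0$ is small enough, then for every $x\in\oP$ the rays with $t_\rho(x)\le3\delta$ span a cone of $\Sigma$.
\item[(d)] The fan is locally finite in $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $x_\s\in\oP$, and that
\begin{equation}\label{eq.min}
\lp x,u\rp\ge\lp x_\s,u\rp\qquad\text{for $x\in\oP$ and every point $u$ of $\s$.}
\end{equation}

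(a) The vector $x_\s$ is positive on $C_+\setminus\{0\}$, so it lies in $\oC$. If it had the eigenvalue $0$, the corresponding idempotent would be a polynomial in $x_\s$ with rational coefficients. It would thus be a nonzero point of $C_+$ orthogonal to $x_\s$. So $x_\s\in C$.

Let $K=\operatorname{conv}\{x_\s\}+C$. By Carath\'eodory's theorem, $K$ lies in the union of the sets $x_\s/(d+1)+C$. There are finitely many orbits of $x_\s$, so $K\subset\G C_{2c}$ for some $c>0$. In particular $Q\ge(2c)^r$ on $K$, and $\overline K\subset C$.

Let $x\in\oP$. By \eqref{eq.min}, $\lp x,u\rp\ge\inf_K\lp\cdot,u\rp$ for $u\in C$. Applying this to $u+\epsilon\be$ gives the same inequality for $u\in\oC$, and for other $u$ the infimum is $-\infty$. Therefore $x\in\overline K$. It follows that $2x\in\overline K+C\subset K$, so $x\in\G C_c$.

(b) Such a $u$ has $|u|\le\lp\be,u\rp\le R/c$.

(c) Let $q$ be a common denominator of the $h_\rho$, so that $qx_\s\in M$. A minimal set of rays not lying in a common cone has at most $d+1$ elements $\rho_i$. Their sum lies in some $\s$, and some $\rho_i$ is not a ray of $\s$. By \eqref{eq.min}, $\sum t_{\rho_i}(x)\ge\sum t_{\rho_i}(x_\s)\ge1/q$. So it suffices to take $3(d+1)\delta<1/q$.

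(d) The $x_\s$ are distinct points of $q^{-1}M\cap C$. If $\s$ meets a given compact subset of $C$, then \eqref{eq.min}, with $x$ fixed, bounds $x_\s$.
\end{proof}

For $m\in C\cap(a+M)$, the numbers $\lp m,\rho\rp$ are positive and have bounded denominators. So $C\cap(a+M)\subset\Pi(\epsilon h)$ for small $\epsilon>0$. By (a) and \eqref{eq.size}, every $\z_\Pi(s)$ and every $I_h(s)$ converges for $\operatorname{Re}s>d$.

\begin{lemma}\label{lem.every}
Every $\G$-polyhedron contains the same points of $a+M$ as $\Pi(h')$, for some support function $h'$ on some nonsingular projective $\G$-fan.
\end{lemma}

\begin{proof}
Let $S$ define the polyhedron. Scale $h$ so that $C\cap(a+M)\subset\Pi(h)$, and put $P=\{x\in\oP:\lp x,u\rp\ge1\text{ for all }u\in S\}$. The interior of $P$ has the required points of $a+M$.

By Lemma \ref{lem.red}(b), only finitely many of the inequalities defining $P$ can fail to be strict on a given $C_c$. With (a), this shows that $P$ is locally a rational polyhedron and has finitely many orbits of faces. It contains no line, so every face has a vertex. The vertices have bounded denominators. The normal cones of the faces form an invariant rational fan contained in $C_+$.

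Let $u\in C_+$. Since $u+\epsilon\be$ attains its minimum on $P$ at a vertex, $u$ has the same infimum on $P$ as on the set of vertices. Now $u$ is a nonnegative combination of rational points of $\oC$, so it takes only finitely many values below any bound at the vertices. Hence the infimum $h'(u)$ is attained, and the normal fan has support $C_+$.

The function $h'$ polarizes this fan. It is a support function on any nonsingular projective refinement, and $\Pi(h')$ is the interior of $P$.
\end{proof}

\subsection{Intersection polynomials}

For $f\in\A$, let $f|_\s$ be the power series in $z$ obtained by setting $D_\rho=z_{\s,\rho}$ for $\rho\in\s$ and $D_\rho=0$ otherwise. These restrictions determine $f$, and $\bQ|_\s=Q(z)$.

An interior cone lies in finitely many cones, by Lemma \ref{lem.red}(d). Its stabilizer is finite, since it fixes the sum of the rays, which is a point of $C$. So if $f$ is a multiple of an interior monomial, we may extend \eqref{eq.int} degree by degree:
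\begin{equation}\label{eq.int2}
\int_\Sigma f=\sum_\s\frac{f|_\s}{\prod_{\rho\in\s}z_{\s,\rho}}.
\end{equation}
As in \cite{GP}, a diamond indicates that a derivative is evaluated at the origin.

\begin{lemma}\label{lem.int}
\begin{itemize}
\item[(a)] For an interior monomial, $\int_\Sigma D^k$ is a polynomial.
\item[(b)] Let $f=\sum_kD^kg_k$, where $k$ runs over finitely many orbits of interior monomials and $g_{\gamma k}=\gamma g_k\in\A$. Then
$$
\Tr_j(f)=\sum_{k\bmod\G}\frac1{|\G_k|}\,Q(\p)^j\diamond\int_\Sigma D^kg_k.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The term of $\s$ in \eqref{eq.int} has a pole along $z_{\s,\rho}=0$ only if $k_\rho=0$, and the pole is simple. The corresponding facet of $\s$ contains $\tau$, so it is interior. It therefore lies in exactly one other cone $\s'$, with new ray $\rho'$. We have $z_{\s',\rho'}=-z_{\s,\rho}$, and the other coordinates of $\s$ and $\s'$ agree on the facet. So the two poles cancel.

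(b) Consider the pairs $(k,l)$ such that $D^l$ has degree $d+rj$ and occurs in $D^kg_k$. Both sides are the sum, over the finitely many orbits of such pairs, of the coefficient of $D^l$ in $D^kg_k$ times $|\G_k\cap\G_l|^{-1}Q(\p)^j\int_\Sigma D^l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.poly}, given Theorem \ref{thm.main}]
Every $\s$ is reached from $\s_0$ by crossing interior walls. So the coordinates of all $\rho$ and $m_{\s,\rho}$, in the bases attached to $\s_0$, are universal integer polynomials in the wall numbers. It remains to show the same for the coefficients of $\int_\Sigma D^k$.

If $D^k$ is squarefree, the integral is $1$ when $|k|=d$, and it is $0$ otherwise for reasons of degree. If $k_\rho\ge2$, choose $\s$ containing the support of $k$. The element $\sum_{\rho'}\lp m_{\s,\rho},\rho'\rp D_{\rho'}$ restricts to $z_{\s,\rho}$ on every cone. So \eqref{eq.int2} gives
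$$
\int_\Sigma D^k=z_{\s,\rho}\int_\Sigma\frac{D^k}{D_\rho}
-\sum_{\rho'\notin\s}\lp m_{\s,\rho},\rho'\rp\int_\Sigma\frac{D^kD_{\rho'}}{D_\rho}.
$$
We conclude by induction on $|k|$ minus the size of the support.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.compact}, given Theorem \ref{thm.main}]
Only the part of $\ft$ of degree $d+rn$ contributes to \eqref{eq.main}, and all its monomials $D^k$ are interior. Put $P=\int_\Sigma D^k$. Then $\int_\Sigma\bQ D^k=QP$ by \eqref{eq.int2}. Forms of equal degree satisfy $p_1(\p)p_2=p_2(\p)p_1$, so
$$
Q(\p)^{n+1}(QP)=P(\p)Q(\p)Q^{n+1}=\fb(n+1)\,Q(\p)^nP.
$$
Now apply Lemma \ref{lem.int}(b).
\end{proof}

\subsection{The contribution of a bounded face}\label{sub.local}

Fix $\delta$ as in Lemma \ref{lem.red}(c). Let $H$ be a smooth nondecreasing function that equals $0$ on $(-\infty,0]$ and $1$ on $[\delta,\infty)$. On $C$ define
$$
w=\prod_\rho H(t_\rho),\qquad \beta_\rho=1-H(t_\rho-\delta),\qquad
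\beta_\tau=\prod_{\rho\in\tau}\beta_\rho,\qquad
\chi_\tau=\beta_\tau\prod_{\rho\notin\tau}(1-\beta_\rho).
$$
The products are locally finite. The function $w$ is invariant and supported in $\oP$. By Lemma \ref{lem.red}(c),
\begin{equation}\label{eq.partition}
\sum_{\tau'\supseteq\tau}\chi_{\tau'}=\beta_\tau\quad\text{on }\oP.
\end{equation}
For $\tau=0$ this says that the $\chi_{\tau'}$ form a partition of unity on $\oP$.

Call a smooth complex vector field $v$ {\em tangent} if $\lp v(x),\rho\rp=0$ whenever $t_\rho(x)\le\delta$. Let $v'$ denote its Jacobian matrix. Fix a polynomial $p$ and put $l=\deg p+d+1$. For $z\in V_\BC$ define
\begin{align*}
R_v&=(1-\p_\theta)^l\Big[p(x+\theta v)\,e^{\theta\lp z,v\rp}\det(1+\theta v')\Big]_{\theta=0},\\
\xi_v&=\frac{1-(1-\p_\theta)^l}{\p_\theta}\Big[p(x+\theta v)\,e^{\theta\lp z,v\rp}\adj(1+\theta v')\,v\Big]_{\theta=0}.
\end{align*}
Both are polynomials in $x$, $v$, $v'$ and $\lp z,v\rp$.

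\begin{lemma}\label{lem.homotopy}
If $v$ is tangent, then
\begin{equation}\label{eq.homotopy}
w\,p\,e^{\lp z,x\rp}=wR_v\,e^{\lp z,x\rp}+\dv\big(w\,\xi_v\,e^{\lp z,x\rp}\big).
\end{equation}
Moreover $R_v$ vanishes at every point where $\lp z,v\rp=1$.
\end{lemma}

\begin{proof}
The columns of the adjugate of a Jacobian matrix have zero divergence. Hence every smooth function $F$ satisfies
$$
\p_\theta\big[F(x+\theta v)\det(1+\theta v')\big]=\dv\big[F(x+\theta v)\adj(1+\theta v')\,v\big],
$$
as an identity of formal Taylor series in $\theta$. Take $F=wpe^{\lp z,x\rp}$. For each $\rho$ and $x$, either $\lp v(x),\rho\rp=0$ or $H$ is constant near $t_\rho(x)$. So the Taylor series of $w(x+\theta v)$ is the constant $w(x)$. Applying $(1-(1-\p_\theta)^l)/\p_\theta$ at $\theta=0$ gives \eqref{eq.homotopy}.

Where $\lp z,v\rp=1$, the bracket defining $R_v$ is $e^\theta$ times a polynomial in $\theta$ of degree less than $l$. This is killed by $(1-\p_\theta)^l$.
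\end{proof}

For an interior cone $\tau$, put $Z_\tau=\{x\in\oP:t_\rho(x)\le2\delta\text{ for all }\rho\in\tau\}$. This set is compact, because the sum of the rays of $\tau$ lies in $C$. The $Z_\tau$ form a locally finite family in $C$, and $\beta_\tau$ vanishes on $\oP\setminus Z_\tau$. If $\tau$ and $\tau'$ do not lie in a common cone, then $Z_\tau$ and $Z_{\tau'}$ are disjoint.

Say that a tangent field $v$, defined near $Z_\tau$, is {\em adapted} to $(z,\tau)$ if $\lp z,v\rp=1$ on $(U\cap\oP)\setminus Z_\tau$ for some neighborhood $U$ of $Z_\tau$. We then put
$$
L_\tau(z)=\int_{Z_\tau}wR_v\,e^{\lp z,x\rp}dx.
$$
Let $\cO_\tau$ be the set of $z\in V_\BC$ with $z_{\s,\rho}\ne0$ for all $\s\supseteq\tau$ and all $\rho\in\tau$. Finally, put
$$
w_\s=\prod_{\rho\in\s}H(t_\rho),\qquad
\kappa_\rho(y)=\int_\BR H'(t-h_\rho)e^{yt}dt,\qquad
W_\s(z)=(-1)^d\prod_{\rho\in\s}\frac{\kappa_\rho(z_{\s,\rho})}{z_{\s,\rho}}.
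$$
The function $\kappa_\rho$ is entire and rapidly decreasing in vertical strips, and $\kappa_\rho(0)=1$. When all $\operatorname{Re}z_{\s,\rho}$ are negative, $W_\s(z)=\int_Vw_\s e^{\lp z,x\rp}dx$.

\begin{proposition}\label{prop.local}
The number $L_\tau(z)$ does not depend on the adapted field. The function $\sum_{\s\supseteq\tau}W_\s$ is holomorphic on $\cO_\tau$, and there
$$
L_\tau=p(\p_z)\sum_{\s\supseteq\tau}W_\s.
$$
\end{proposition}

\begin{proof}
Let $v_1$ and $v_2$ be adapted, with a common neighborhood $U$. Choose $\varphi\in C_c^\infty(U)$ equal to $1$ near $Z_\tau$. Then $v_3=\varphi v_1+(1-\varphi)v_2$ is adapted, and gives the same integral as $v_1$. The difference $\xi_{v_3}-\xi_{v_2}$ has compact support in $U$. Subtracting the identities \eqref{eq.homotopy} for $v_2$ and $v_3$ and integrating over $U$ shows that $v_3$ also gives the same integral as $v_2$.

Let $z\in\cO_\tau$. Consider the cones $\tau'\not\supseteq\tau$ that lie in a common cone with $\tau$. For each, choose $\s\supseteq\tau\cup\tau'$ and a ray $\rho$ of $\tau$ that is not in $\tau'$, and let $m_{\tau'}=m_{\s,\rho}$. This vector is orthogonal to $\tau'$, so the field
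\begin{equation}\label{eq.field}
v=\sum_{\tau'}\chi_{\tau'}\frac{m_{\tau'}}{\lp z,m_{\tau'}\rp}
\end{equation}
is tangent. By Lemma \ref{lem.red}(c) and \eqref{eq.partition}, $\lp z,v\rp=1-\beta_\tau$ at the points of $\oP$ near $Z_\tau$. So $v$ is adapted, and $L_\tau$ is holomorphic on $\cO_\tau$.

Suppose further that $z\in\cO_\s$ for all $\s\supseteq\tau$. Add to \eqref{eq.field} one term for each $\tau'\supseteq\tau$ of dimension less than $d$, taking $m_{\tau'}=m_{\s,\rho}$ with $\s\supset\tau'$ and $\rho$ a ray of $\s$ not in $\tau'$. The new field has $\lp z,v\rp=1-\sum_{\s\supseteq\tau}\beta_\s$ at the points of $\oP$ near $Z_\tau$. The sets $Z_\s\subseteq Z_\tau$ are disjoint, so this field is adapted to $\tau$ and to each $\s\supseteq\tau$. Hence $L_\tau(z)=\sum_{\s\supseteq\tau}L_\s(z)$.

It remains to compute $L_\s$. On $Z_\s$ we have $t_\rho>3\delta$ for all $\rho\notin\s$. So $Z_\s$ is open and closed in the cube $\{0\le t_\rho\le2\delta,\ \rho\in\s\}$. It contains $x_\s$, so it is the whole cube, and $w=w_\s$ near it.

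Form the field \eqref{eq.field} for $\tau=\s$, omitting from $\chi_{\tau'}$ the factors with $\rho\notin\s$. This field is bounded on $V$, as are its derivatives, and $\lp z,v\rp=1-\beta_\s$ everywhere. Identity \eqref{eq.homotopy} holds on $V$ with $w_\s$ in place of $w$. Integrating it gives $L_\s=p(\p_z)W_\s$ when all $\operatorname{Re}z_{\s,\rho}<0$, and hence on the connected set $\cO_\s$.

This proves the formula on a dense open subset of $\cO_\tau$. The case $p=1$ shows that $\sum W_\s$ extends holomorphically to $\cO_\tau$, and the formula follows there by continuity.
\end{proof}

\section{Zeta functions of invariant polyhedra}\label{sec.zeta}

Let $h$ be a support function. Adding to it a small positive rational multiple of a polarization changes neither the $\alpha_\rho$ nor $\Pi(h)\cap(a+M)$. To prove Theorem \ref{thm.main} we may therefore assume that $h$ is a polarization, and choose $\delta$ so that
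\begin{equation}\label{eq.gap}
\alpha_\rho-1<h_\rho<h_\rho+\delta<\alpha_\rho\qquad\text{for all }\rho.
\end{equation}
Then $w$ is constant near each point $m$ of $C\cap(a+M)$. Its value is $1$ if $m\in\Pi(h)$ and $0$ otherwise.

\subsection{Oscillatory integrals}

Call a family of smooth functions on $C$ {\em tame} if for every $c>0$ there is an exponent $A$ with the following property. For every multi-index $\mu$,
$$
\p^\mu(f\circ g)(\be)=O\big(Q(g\be)^A\big),
$$
uniformly for $f$ in the family and $g\in G$ with $g\be\in C_c$. The exponent must not depend on $\mu$. Since the stabilizer of $\be$ is compact, it suffices to test $g=g_y$ for $y\in C_c$. Vector fields are tame if their components are.

By \eqref{eq.size}, polynomials are tame, and tameness is preserved by sums, products and differentiation. The functions $Q^s$, for $s$ in a compact set, are tame. So are the functions $\eta_X=\eta(Q/X)$ for $X=1,2,4,\dots$, where $\eta$ is a fixed smooth function equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

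The functions $w$ and $\chi_\tau$ are tame as well. Indeed, by Lemma \ref{lem.red}(b) only finitely many rays matter on $C_c$. For these, $t_\rho(g_yx)=\lp x,g_y\rho\rp-h_\rho$. Since $g_y\rho\in\oC$, we have $|g_y\rho|\le\lp\be,g_y\rho\rp=\lp y,\rho\rp$, which is bounded when $t_\rho(y)\le2\delta$.

Let $F\ge0$ be a nonzero smooth function, invariant under the stabilizer of $\be$, with compact support in the set where all eigenvalues lie in $(\frac12,2)$. The kernel $k(x,y)=F(g_y^{-1}x)$ and the measure $d^*y=dy/\det g_y$ are $G$-invariant. Normalize $F$ so that $\int_Ck(x,y)\,d^*y=1$. If $k(x,y)\ne0$, then $2x-y$ and $2y-x$ lie in $C$.

Take $c$ as in Lemma \ref{lem.red}(a). Let $\mathcal F\subset C_{c/2}$ be a measurable fundamental domain for $\G$ on $\G C_{c/2}$, and put
$$
\psi(x)=\int_{\mathcal F}k(x,y)\,d^*y.
$$
Then $\psi$ vanishes outside $C_{c/4}$, so $\eta_X\psi$ has compact support in $C$. The locally finite sum $\sum_{\gamma\in\G}\psi\circ\gamma$ equals $1$ on the neighborhood $\G C_c$ of $\oP$. Also $\psi$ is tame, because $|\p^\mu(\psi\circ g)(\be)|\le\int_C|\p_x^\mu k(\be,y)|\,d^*y$.

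Write $E_u(x)=e^{2\pi i\lp x,u\rp}$ and $N'=\{u\in N:Q(u)\ne0\}$.

\begin{lemma}\label{lem.decay}
Fix $c,c_1,c_2>0$ and a tame family. For every $K$,
$$
\int fE_u\,dx=O\big((X|u|)^{-K}\big),
$$
uniformly for $u\in N'$, $X\ge1$, and members $f$ of the family that vanish outside $C_c\cap\{c_1X\le Q\le c_2X\}$.
\end{lemma}

\begin{proof}
Insert $1=\int k(x,y)\,d^*y$ and replace $x$ by $g_yx$. The integral becomes
$$
\int_C dy\int F(x)f(g_yx)\,e^{2\pi i\lp x,g_yu\rp}dx.
$$
Only points $y\in C_{c/2}$ with $Q(y)\asymp X$ contribute, and by \eqref{eq.size} they form a set of measure $O(X^d)$. Tameness, applied to $g=g_yg_x$, shows that each derivative of $F\cdot(f\circ g_y)$ is $O(X^A)$. Integrating by parts, the inner integral is $O(X^A|g_yu|^{-j})$ for every $j$.

Now $|g_yu|\gg|u|$ by \eqref{eq.size}. Since $Q$ has bounded denominators on $N$, we also have
$$
|g_yu|^r\ge|Q(g_yu)|=Q(y)\,|Q(u)|\gg X.
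$$
So $|g_yu|\gg|u|^{1/2}X^{1/2r}$, and it suffices to take $j$ large.
\end{proof}

\subsection{Analytic continuation}

Put $c_u=Q(-2\pi iu)E_u(-a)$. These numbers are $\G$-invariant, grow polynomially, and vanish outside $N'$. For a Schwartz function $f$, the Poisson formula gives
\begin{equation}\label{eq.poisson}
\sum_{m\in a+M}(Q(\p)f)(m)=\sum_{u\in N'}c_u\int fE_u\,dx.
\end{equation}

\begin{proposition}\label{prop.cont}
The function $\fb(1-s)\z_{\Pi(h)}(s)$ extends to an entire function, given for all $s$ by
$$
\fb(1-s)\z_{\Pi(h)}(s)=\lim_{X\to\infty}\sum_{u\in N'}c_u\int\eta_X\,\psi\,w\,Q^{1-s}E_u\,dx.
$$
\end{proposition}

\begin{proof}
Lemma \ref{lem.decay}, applied to $\eta_1\psi wQ^{1-s}$ and to $(\eta_{2X}-\eta_X)\psi wQ^{1-s}$, shows that the right side converges locally uniformly in $s$. So it is entire.

Apply \eqref{eq.poisson} to $f=\eta_X\psi wQ^{1-s}$. The operator $Q(\p)$ commutes with $\G$, and the translates of $\psi$ add up to $1$ near $\oP$. Grouping the points $m$ into orbits and using \eqref{eq.gap}, we find that the left side of \eqref{eq.poisson} is
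$$
\sum_{m\in\G\bs(\Pi(h)\cap(a+M))}\frac{1}{|\G_m|}\,Q(\p)\big(\eta_XQ^{1-s}\big)(m).
$$
By $G$-equivariance, $Q(\p)(\eta_XQ^{1-s})=O(Q^{-\operatorname{Re}s})$ uniformly in $X$. For $\operatorname{Re}s>d$, the sum therefore tends to $\fb(1-s)\z_{\Pi(h)}(s)$, by \eqref{eq.cayley}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

In view of Lemma \ref{lem.every} and Proposition \ref{prop.cont}, only \eqref{eq.main} remains. We first localize each Fourier mode, and then sum over the modes.

For $u\in N'$, let $\Sigma(u)$ be the set of cones $\tau$ such that $u=\sum_{\rho\in\tau}u_\rho\rho$ with all $u_\rho\ne0$. The $u_\rho$ are integers, and $2\pi iu\in\cO_\tau$. {\em Every cone of $\Sigma(u)$ is interior}, since $Q$ vanishes on the span of any cone that is not. Every cone whose span contains $u$ has exactly one face in $\Sigma(u)$. In particular the sets $Z_\tau$, $\tau\in\Sigma(u)$, are disjoint.

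\begin{lemma}\label{lem.fields}
There are tangent fields $v_u$ on $C$, for $u\in N'$, with the following properties. They satisfy $v_{\gamma u}(\gamma x)=\gamma v_u(x)$ for $\gamma\in\G$. The families $(v_u)$ and $(\lp u,v_u\rp)$ are tame. On $\oP$,
$$
\lp2\pi iu,v_u\rp=1-\sum_{\tau\in\Sigma(u)}\beta_\tau.
$$
\end{lemma}

\begin{proof}
Let $Y\subseteq V$ be a subspace on which $u$ is not zero. Let $v(x;Y,u)$ be the vector $v\in Y$ with $\lp u,v\rp=1$ that is shortest for the $G$-invariant metric $|g_x^{-1}v|$. It is $G$-equivariant, smooth in $(x,Y,u|_Y)$, and homogeneous of degree $-1$ in $u|_Y$. Put
$$
v_u(x)=\frac1{2\pi i}\sum_{\tau:\ u\notin\BR\tau}\chi_\tau(x)\,v(x;\tau^\perp,u),
$$
where $\BR\tau$ is the span of $\tau$. These fields are tangent and equivariant. The function $\lp2\pi iu,v_u\rp$ is the sum of the $\chi_\tau$ with $u\notin\BR\tau$, so \eqref{eq.partition} gives the displayed identity.

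Only finitely many $\chi_\tau$ are nonzero on $C_c$. It therefore remains to prove that, for fixed $Y=\tau^\perp$, the family $v(\cdot\,;Y,u)$ is tame. We have
$$
v(g_yx;Y,u)=g_y\,v(x;g_y^{-1}Y,g_yu).
$$
Let $\Lambda$ be the norm of $g_yu$ as a linear form on $g_y^{-1}Y$. By homogeneity and the compactness of the Grassmannian, each $x$-derivative of the right side at $\be$ is $O(\|g_y\|/\Lambda)$.

Some vector $m$ of a fixed basis of $M\cap Y$ has $|\lp m,u\rp|\ge1$. For $y\in C_c$ this gives $\Lambda\ge|g_y^{-1}m|^{-1}\ge c/|m|$. By \eqref{eq.size}, the derivatives are thus $O(Q(y))$, uniformly in $u$.
\end{proof}

We now take $p=Q^{n+1}$ in Section \ref{sub.local}. Let $N_\tau=\{u\in N':\tau\in\Sigma(u)\}$.

\begin{proposition}\label{prop.global}
With $\tau$ running over the interior cones,
$$
\fb(n+1)\,\z_{\Pi(h)}(-n)=\sum_{\tau\bmod\G}\frac1{|\G_\tau|}\sum_{u\in N_\tau}c_uL_\tau(2\pi iu).
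$$
\end{proposition}

\begin{proof}
Use \eqref{eq.homotopy} with $z=2\pi iu$ and $v=v_u$, and write $R_u,\xi_u$ for $R_v,\xi_v$. By Lemma \ref{lem.fields}, these families are tame and equivariant. The field $v_u$ is adapted to every $\tau\in\Sigma(u)$.

The function $wR_u$ is supported in the disjoint, locally finite union of the compact sets $Z_\tau$, $\tau\in\Sigma(u)$. So each $1_{Z_\tau}wR_u$ is smooth, with derivatives bounded uniformly in $u\in N_\tau$. Hence the series
$$
T_\tau=\sum_{u\in N_\tau}c_u1_{Z_\tau}wR_uE_u,\qquad
\Xi=\sum_{u\in N'}c_u\,w\,\xi_uE_u
$$
converge absolutely against test functions on $C$. The distribution $T_\tau$ is supported in $Z_\tau$, and $\gamma T_\tau=T_{\gamma\tau}$. The distributional vector field $\Xi$ is invariant and supported in $\oP$. Proposition \ref{prop.cont} and \eqref{eq.homotopy} give
$$
\fb(n+1)\z_{\Pi(h)}(-n)=\lim_{X\to\infty}\Big(\sum_\tau T_\tau(\eta_X\psi)-\Xi(\psi\,d\eta_X)-\Xi(\eta_X\,d\psi)\Big).
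$$

The second term tends to $0$ by Lemma \ref{lem.decay}. The third term vanishes, because invariance gives
$$
\Xi(\eta_X\,d\psi)=\sum_\gamma\Xi\big(\eta_X\,(\psi\circ\gamma)\,d\psi\big)
=\sum_\gamma\Xi\big(\eta_X\,\psi\,d(\psi\circ\gamma^{-1})\big)=0,
$$
where the sums are finite. For large $X$ we have $\eta_X=1$ near all the $Z_\tau$, since these form finitely many orbits. The first term is then
$$
\sum_{\tau\bmod\G}\frac1{|\G_\tau|}\sum_\gamma T_\tau(\psi\circ\gamma)
=\sum_{\tau\bmod\G}\frac{T_\tau(1)}{|\G_\tau|}.
$$
Finally, $T_\tau(1)=\sum_{u\in N_\tau}c_uL_\tau(2\pi iu)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.main}]
For an interior cone $\tau$, define an element of $\A$ by
$$
f_\tau=\sum_{u\in N_\tau}c_u\prod_{\rho\in\tau}\frac{D_\rho\,\kappa_\rho(D_\rho+2\pi iu_\rho)}{D_\rho+2\pi iu_\rho}\ \prod_{\rho\notin\tau}\kappa_\rho(D_\rho).
$$
By the rapid decrease of the $\kappa_\rho$, the restriction of this series to any $\s$ converges uniformly near $z=0$. The family $(f_\tau)$ is equivariant, and $f_\tau$ is a multiple of $\prod_{\rho\in\tau}D_\rho$. For $\s\supseteq\tau$,
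\begin{equation}\label{eq.ftau}
\frac{f_\tau|_\s}{\prod_{\rho\in\s}z_{\s,\rho}}=(-1)^d\sum_{u\in N_\tau}c_uW_\s(z+2\pi iu).
\end{equation}

Sum this over $\s\supseteq\tau$. By Proposition \ref{prop.local}, the functions $\sum_\s W_\s(z+2\pi iu)$, $u\in N_\tau$, are holomorphic in one fixed neighborhood of $0$. The series over $u$ converges uniformly there after multiplication by a fixed product of linear forms. By the maximum principle, it converges locally uniformly without that factor. We may therefore differentiate term by term, and obtain
$$
\sum_{u\in N_\tau}c_uL_\tau(2\pi iu)=(-1)^d\,Q(\p)^{n+1}\diamond\int_\Sigma f_\tau.
$$
Proposition \ref{prop.global} and Lemma \ref{lem.int}(b) now give
$$
\fb(n+1)\z_{\Pi(h)}(-n)=(-1)^d\Tr_{n+1}\Big(\sum_\tau f_\tau\Big).
$$

It remains to identify $\sum f_\tau$. Fix $\s$. Every $u\in N'$ lies in $N_\tau$ for exactly one face $\tau$ of $\s$. Take $z$ small with all $\operatorname{Re}z_{\s,\rho}<0$, and apply \eqref{eq.poisson} to the Schwartz function $w_\s e^{\lp z,x\rp}$. By \eqref{eq.gap},
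$$
\sum_{u\in N'}c_uW_\s(z+2\pi iu)=Q(z)\prod_{\rho\in\s}\frac{e^{\alpha_\rho z_{\s,\rho}}}{1-e^{z_{\s,\rho}}}.
$$
Together with \eqref{eq.ftau}, this shows that $\sum f_\tau$ and $\bQ\ft$ have the same restriction to every $\s$. So they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm.volume}}

Here $h$ is any polarization, and \eqref{eq.gap} is not assumed. Write $\bQ=\sum q_kD^k$, and regard the $h_\rho$ in the definition of $w$ as independent variables. The chain rule and Lemma \ref{lem.red}(c) give $Q(-\p)w=\sum q_k\p_h^kw$. The function $\p_h^kw$ is supported in $Z_\tau$, where $\tau$ is the interior cone spanned by the support of $k$.

Integrate $w\,Q(\p)(\eta_XQ^{1-s})$ by parts on $\G\bs C$, where it has compact support, and let $X\to\infty$. For $\operatorname{Re}s>d$ we obtain
$$
\fb(1-s)\int_{\G\bs C}wQ^{-s}dx=\sum_{k\bmod\G}\frac{q_k}{|\G_k|}\int_C(\p_h^kw)\,Q^{1-s}dx.
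$$

Now let $\delta\to0$. The left side tends to $\fb(1-s)I_h(s)$. Let $F_\tau(h)$ be the face of $\oP$ on which $t_\rho=0$ for all $\rho\in\tau$, with the measure given by the lattice $M\cap\tau^\perp$. It is a simple polytope in $C$, with vertices $x_\s$ for $\s\supseteq\tau$, and it depends on finitely many $h_\rho$. The function $H(t_\rho)$ is an average of the indicator functions of the half-spaces $\lp x,\rho\rp>h'_\rho$, with $h_\rho\le h'_\rho\le h_\rho+\delta$. So for every smooth $f$ on $C$,
$$
\int_C(\p_h^kw)f\,dx\longrightarrow\Lambda_k(f):=(-1)^{\dim\tau}\prod_{\rho\in\tau}\p_{h_\rho}^{\,k_\rho-1}\int_{F_\tau(h)}f .
$$
Since $\Lambda_k(Q^{1-s})$ is entire in $s$, so is $\fb(1-s)I_h(s)$.

Brion's formula \cite{Br} states that
$$
\int_{F_\tau(h)}e^{\lp z,x\rp}=\sum_{\s\supseteq\tau}e^{\lp z,x_\s\rp}\prod_{\rho\in\s,\ \rho\notin\tau}\frac{-1}{z_{\s,\rho}}.
$$
Here $\lp z,x_\s\rp=\sum_{\rho\in\s}h_\rho z_{\s,\rho}$. Hence $\Lambda_k(e^{\lp z,x\rp})=(-1)^d\int_\Sigma D^ke^{\sum h_\rho D_\rho}$. Applying $Q(\p_z)^{n+1}$ at $z=0$ and using Lemma \ref{lem.int}(b), we get $I_h(-n)=v_n(h)$.

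Suppose finally that no cone has two rays in the same orbit. Then the product of two distinct variables of one orbit $O$ is zero in $\A$. With $D_O=\sum_{\rho\in O}D_\rho$, this gives $\ft=\prod_OD_Oe^{\alpha_OD_O}/(e^{D_O}-1)$. The operator $\p_O$ multiplies $e^{\sum h_OD_O}$ by $D_O$, so the last assertion follows from Theorem \ref{thm.main}. \qed

\subsection{Proof of Theorem \ref{thm.weights}}

We have $C\cap(a+M)\subset\G C_c$ for some $c>0$. By Lemma \ref{lem.red}(b), there is a finite set $S_0\subset N$ with the following property: for every $m\in C\cap(a+M)$, all vectors counted by the representation numbers occurring in $f(m)$ lie in one translate $\gamma S_0$.

Choose $q$ so that the elements of $S_0$ are distinct modulo $qN$, and let $\G'$ be the kernel of the action of $\G$ on $N/qN$. For a given $m$, each $\G'$-orbit contains at most one counted vector. Therefore
$$
r_{u,\ell}=\sum_{O\in\G'\bs\G u}(1-1_{\Pi_O})\quad\text{on }C\cap(a+M),
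$$
where $\Pi_O$ is the $\G'$-polyhedron defined by the set $\ell^{-1}O$.

Finite intersections of $\G'$-polyhedra are $\G'$-polyhedra. So $f$ is a rational linear combination of their indicator functions. Replacing $\G$ by $\G'$ multiplies the series by $[\G:\G']$, and the theorem follows. \qed

\section{Two examples}\label{sec.examples}

\subsection{Real quadratic fields}\label{sub.quadratic}

Let $J$ be a real quadratic field, with norm $Q$ and conjugation $x\mapsto\bar x$. Let $\G$ be generated by a totally positive unit, and take $a=0$ and $h=0$. Let $A_i\in N$ be the rays of $\Sigma$, so that $A_{i-1}+A_{i+1}=b_iA_i$.

There is $\omega\in J$ with $\bar\omega=-\omega$ such that, with $m_i=\omega\bar A_i$, the basis dual to $(A_{i-1},A_i)$ is $(m_i,-m_{i-1})$. Put $\lambda_j=B_j(1)/j!$ and
$$
P(X,Y)=\sum_{\substack{j+l=2n+2\\ j,l>0}}(-1)^j\lambda_j\lambda_lX^{j-1}Y^{l-1},\qquad
R(X,Y)=\frac{X^{2n+1}+Y^{2n+1}}{X+Y}.
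$$
Regarding the $m_i$ as linear forms, we read off from \eqref{eq.int} that
$$
\int_\Sigma D_{i-1}^lD_i^j=m_i^{l-1}(-m_{i-1})^{j-1},\qquad
\int_\Sigma D_i^{2n+2}=-\frac{m_{i-1}^{2n+1}+m_{i+1}^{2n+1}}{m_i}=-b_iR(m_{i-1},m_{i+1}).
$$
Corollary \ref{cor.compact} gives $\z_C(-n)=-Q(\omega)^nZ$, where
$$
Z=\sum_{i\bmod\G}\Big(P(\p_x,\p_y)\,Q(xA_{i-1}+yA_i)^n+\lambda_{2n+2}\,b_i\,R(\p_x,\p_y)\,Q(xA_{i-1}+yA_{i+1})^n\Big).
$$

Since $M=\omega\overline N$ and $Q(\omega)<0$, the series $\z_C(s)$ is $|Q(\omega)|^{-s}$ times the zeta function of $N$ in a quadrant adjacent to $C$. By the trivial zeros in Hecke's functional equation, the values at $-n$ for adjacent quadrants differ by the factor $(-1)^{n+1}$. Hence $Z$ is the value at $-n$ of the zeta function of $N$ in $C$. This is the formula of \cite[Theorem 1]{GP}. For $n=0$ it reads $\frac1{12}\sum(b_i-3)$.

\subsection{Binary quadratic forms}\label{sub.binary}

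Let $M$ be the lattice of half-integral symmetric $2\times2$ matrices, with $a=0$, $Q=\det$ and $\G=\mathrm{PGL}_2(\BZ)$. Then $d=3$ and $\fb(s)=s(s+\frac12)$.

Take the Farey fan, whose rays are the matrices $vv^{T}$ for primitive $v\in\BZ^2$. No ray is interior. There is one orbit of three-dimensional cones, with stabilizer of order $6$. There is one orbit of walls, with stabilizer of order $4$ and relation $\rho_3+\rho_4=2\rho_1+2\rho_2$. For an integer $t\ge0$, the support function $h_\rho=t$ defines the set $\Pi_t$ of forms with minimum greater than $t$.

An invariant element of $\A$ is given by a symmetric series $f(z_1,z_2,z_3)$. In terms of the elementary symmetric functions $\epsilon_i$, we have $\bQ=\epsilon_2$. Let $f$ be a multiple of $\epsilon_2$ of degree $5$. Write $z_1z_2z_3f_0$ for the sum of its terms that contain all three variables, and put $g=f(z_1,z_2,0)/z_1z_2$. Then
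$$
\Tr_1(f)=Q(\p)\Big(\frac{f_0}{6}+\frac{g(z_1,z_2)-g(z_1+2z_3,z_2+2z_3)}{4z_3}\Big).
$$
Here $Q(\p)z_i^2=-\frac12$, and $Q(\p)z_iz_j=\frac12$ for $i\ne j$. This gives
$$
\Tr_1(\epsilon_1\epsilon_2^2)=\tfrac34-\tfrac32=-\tfrac34,\qquad
\Tr_1(\epsilon_1^3\epsilon_2)=\tfrac54-4=-\tfrac{11}4.
$$
The cubic part of $\ft$ is $\frac{2t+1}{24}\big(\epsilon_1\epsilon_2+2t(t+1)\epsilon_1^3\big)$. So Theorem \ref{thm.main} yields
$$
\z_{\Pi_t}(0)=\frac{(2t+1)(22t^2+22t+3)}{144}.
$$

In particular $\z_C(0)=\frac1{48}$, and the same computation in degree $7$ gives $\z_C(-1)=-\frac1{1920}$. Both agree with Siegel's values as quoted in \cite[Theorem 1.3]{Wa}, where the zeta function is half of ours.

The dependence on $t$ can be checked by Gauss reduction. The forms with minimum exactly $t\geq1$ contribute finitely many Hurwitz series, whose total value at $s=0$ is
$$
-\frac1{12}-\frac12\sum_{-t<b\le t}\Big(t-\frac{b^2}{4t}\Big)=-\frac{11t^2}{12}-\frac1{24}.
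$$
This equals $\z_{\Pi_{t-1}}(0)-\z_{\Pi_t}(0)$, as it should. Had we used the formula of Corollary \ref{cor.compact} and discarded the monomials $D_\rho^3$, the coefficient of $t^3$ would have been $\frac13$ instead of $\frac{11}{36}$.

\end{document}
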